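\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Sone}{\mathbb{S}^1}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Factorisation in all large moduli limits]{The Liouville path integral factorises in all large moduli limits}
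\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact leading order of the Liouville path integral at every boundary point of the moduli space of pointed Riemann surfaces. The result holds in every genus, for any number of necks pinched at unrelated speeds, for all $\gamma\in(0,2]$ and for all real weights within the extended Seiberg bounds. Correlation functions factorise over the components of the limiting nodal curve, with momenta at the nodes determined by a variational problem on the dual graph.

For the one-point function on the torus, this extends Baverez's $(\Im\tau)^{-3/2}$ law to the critical theory. For negative weights the law becomes exponential, and its constant is the reflection coefficient.
\end{abstract}
\maketitle

\section{Introduction}

Liouville Conformal Field Theory (LCFT) has two descriptions. The path integral builds correlation functions on a closed Riemann surface from the Gaussian Free Field (GFF) and Gaussian Multiplicative Chaos (GMC) \cite{DKRV1,DRV,GRV}. The conformal bootstrap cuts the surface along circles and reassembles the correlation functions from the pieces. When the circles are pinched, correlation functions should therefore factorise. The question of how they do so goes back to Seiberg \cite{Se}. It is delicate because the zero mode is not compact, and because a piece may violate the Seiberg bounds even though the whole surface satisfies them.

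Baverez \cite{Bav} treated the one-point function on a long torus, for $\gamma<2$ and a positive weight. Here we answer the question at leading order for all surfaces, all degenerations and all admissible real weights, including the critical case $\gamma=2$.

\subsection{Path integral}
Let $\gamma\in(0,2]$, $Q=\frac\gamma2+\frac2\gamma$ and $\mu>0$. Let $\Sigma$ be a closed connected Riemann surface with a conformal metric $g$ of scalar curvature $K$. The Liouville action is
\[\frac1{4\pi}\int_\Sigma\left(|\nabla X|^2+QKX+4\pi\mu e^{\gamma X}\right)d\mathrm v_g.\]
Take distinct marked points $z_i$ with weights $\alpha_i\in\R$, and set $\sigma:=\sum_i\alpha_i-Q\chi(\Sigma)$. Once the zero mode is integrated out, the correlation function of the vertex operators $V_{\alpha_i}(z_i)=e^{\alpha_iX(z_i)}$ equals $Z_{\mathrm{GFF}}\,\cL(\Sigma)$, where $Z_{\mathrm{GFF}}=(\det'(-\Delta_g)/\mathrm v_g(\Sigma))^{-1/2}$ and
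\begin{equation}\label{eq:def}
\begin{aligned}
\cL(\Sigma)&:=\gamma^{-1}\mu^{-\sigma/\gamma}\,\Gamma(\sigma/\gamma)\,\cA(\Sigma),\\
\cA(\Sigma)&:=\E\Big[\prod_iV_{\alpha_i}(z_i)\,e^{-\frac Q{4\pi}\int KXd\mathrm v_g}\,M(\Sigma)^{-\sigma/\gamma}\Big].
\end{aligned}
\end{equation}
Here $X$ is the GFF and $M$ is its chaos measure; see Section \ref{sec:background}. The factor $Z_{\mathrm{GFF}}$ does not depend on $\gamma$, $\mu$ or the weights, and its degeneration is classical \cite{Wo,We}. We leave it as a prefactor and study $\cL$ and $\cA$.

The integral over the zero mode converges and is non-zero under the \emph{Seiberg bounds}
\begin{equation}\label{eq:seiberg}
\sigma>0,\qquad\forall i,\ \alpha_i<Q.
\end{equation}
The moment $\cA$ is finite, and defines the correlation function through \eqref{eq:def}, under the \emph{extended Seiberg bounds} \cite{DKRV1,KRV2}
\begin{equation}\label{eq:extended}
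-\sigma<\tfrac4\gamma,\qquad\forall i,\ \alpha_i<Q\ \text{ and }-\sigma<2(Q-\alpha_i).
\end{equation}
For $\sigma=0$, $\cA$ is a Gaussian integral, the free-field correlation function. We write $C_\gamma$ for the three-point constant of the sphere and $R$ for the reflection coefficient. For $\gamma<2$ both are explicit, by the DOZZ formula \cite{KRV2} (see Appendix \ref{app:dozz}).

\subsection{Conformal bootstrap}
Consider the flat torus $\mathbb T_\tau=\mathbb C/2\pi(\mathbb Z+\tau\mathbb Z)$ with one marked point, and put $t=\pi\Im\tau$. We normalise the one-point function as in \cite{Bav}:
\begin{equation}\label{eq:torusnorm}
\langle V_\alpha(0)\rangle_\tau:=2(t/\pi)^{-1/2}|\eta(\tau)|^{-2}\cL(\mathbb T_\tau).
\end{equation}
The modular bootstrap \cite{HJS} expresses it as
\begin{equation}\label{eq:bootstrap}
\frac1{2|\eta(\tau)|^2}\int_\R C_\gamma(Q-iP,\alpha,Q+iP)\,e^{-tP^2}|\mathcal H_P(\tau)|^2dP,
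\end{equation}
where the conformal block $\mathcal H_P$ tends to $1$ as $t\to\infty$. The main theorem of \cite{Bav} states that, for $\gamma<2$ and $\alpha\in(0,Q)$, the path integral is asymptotic to a constant multiple of $|\eta|^{-2}t^{-3/2}\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)$, as \eqref{eq:bootstrap} predicts.

Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV1,GKRV2} have since proved the bootstrap formula in every genus; see \cite{GRSS,BGKRX} for more on the blocks. Their theorem assumes that $\gamma<2$ and that every piece of the decomposition satisfies the first Seiberg bound on its own. In the notation below this reads $\sigma_v>0$ for all $v$. For a torus cut into a necklace of once-marked annuli, it means that all weights are positive. Within that range their formula is exact, and our results do not replace it.

Outside that range the spectral integral is no longer the right answer. The closest earlier work is by Baverez and Wong \cite{BW}, who found the three regimes of the four-point function on the sphere, where there is a single neck. For several necks, upper bounds were proved on the sphere in \cite{KRV1,Oi}, and for partition functions in higher genus in \cite{GRV}.

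\subsection{Main result and outline}\label{subsec:result}
Let $\cG$ be a finite connected graph with vertex set $V$ and edge set $E\neq\emptyset$. Loops and multiple edges are allowed, and $\cG$ has one \emph{leg} $i$, attached to a vertex $v(i)$, for each marked point. A \emph{flag} is a half-edge or a leg, $H_v$ is the set of flags at $v$, and $\bar h$ is the half-edge opposite to $h$.

To each $v$ we attach a \emph{component}. This is a closed connected Riemann surface $\Sigma_v$ with disjoint coordinate discs $\{|z|\leq1\}$ centred at points $z_h$, $h\in H_v$. It carries a conformal metric which equals $|dz|^2/\max(1,|z|)^2$ on a neighbourhood of each disc and is smooth elsewhere. Other metrics are reached through the Weyl anomaly \eqref{eq:weyl}. The complement of the open discs is the \emph{core}, and $\chi_v$ is its Euler characteristic.

Given $q=(q_e)_{e\in E}$ with $0<|q_e|<1$, the surface $\Sigma_q$ is obtained by replacing the two discs of each edge $e$ by a flat cylinder $[0,\ell_e]\times\Sone$ of length $\ell_e=-\log|q_e|$, glued with twist $\arg q_e$. The limit $q\to0$ means only that $\min_e\ell_e\to\infty$. Every divergent sequence in moduli space has a subsequence of this form, with components varying in a compact smooth family \cite{HK}.

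Let $\cG_\ell$ be the metric graph with edge lengths $\ell_e$ and infinite legs, and let $\cG_v$ be the union of the flags at $v$. For a vector of \emph{slopes} $p=(p_h)$ we set
\[\lambda_v(p):=-Q\chi_v-\sum_{h\in H_v}p_h,\qquad\sigma_v:=-Q\chi_v-\sum_{i:\,v(i)=v}(Q-\alpha_i).\]
Then $\sum_v\sigma_v=\sigma$, and $\lambda_v(p)$ is the value of $\sigma$ for $\Sigma_v$ with weights $Q-p_h$ at the points $z_h$. We denote by $\cL_v(p)$ and $\cA_v(p)$ the quantities \eqref{eq:def} for this marked surface. When $\lambda_v(p)=0$ we write $F_v(p):=\cA_v(p)$; this is the exponential of a quadratic polynomial.

Let $\varphi$ be the GFF on $\cG_\ell$ \cite{Lu}, pinned at a vertex $v_0$. Its values at the vertices have density $Z_\cG^{-1}\exp(-\sum_{e=vv'}(\varphi(v)-\varphi(v'))^2/2\ell_e)$ on $\R^{V\setminus\{v_0\}}$. They are joined by Brownian bridges, and leg $i$ carries a Brownian motion with drift $\alpha_i-Q$.

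Assume first the Seiberg bounds. Replacing the Liouville potential by a hard wall on the graph gives the elementary integral
\begin{equation}\label{eq:T}
T(\ell):=\int_\R\E\left[e^{\sum_v\sigma_v(\varphi(v)+c)}\ind_{\{\varphi+c<0\text{ on }\cG_\ell\}}\right]dc=\frac1{Z_\cG}\int_{\R_+^V}e^{-J(x)}f(x)\,dx,
\end{equation}
where
\begin{align*}
J(x)&:=\sum_v\sigma_vx_v+\sum_{e=vv'}\frac{(x_v-x_{v'})^2}{2\ell_e},\\
f(x)&:=\prod_{e=vv'}\big(1-e^{-2x_vx_{v'}/\ell_e}\big)\prod_i\big(1-e^{-2(Q-\alpha_i)x_{v(i)}}\big).
\end{align*}
The same integral for a single component is
\[T_v(p):=\int_0^\infty e^{-\lambda_v(p)x}\prod_{h\in H_v}(1-e^{-2p_hx})\,dx.\]

Let $x^*$ be the unique minimiser of $J$ on $\R_+^V$, i.e.\ the solution of an obstacle problem. Put $p^*_h:=(x^*_{v'}-x^*_v)/\ell_e$ if $h$ is the half of $e=vv'$ at $v$, and $p_i^*:=Q-\alpha_i$ for legs. Optimality gives $\lambda_v(p^*)=\partial_vJ(x^*)\geq0$ and $\lambda_v(p^*)x_v^*=0$. Hence $J(x^*)=-\frac12\sum_e\ell_e(p_h^*)^2$ and
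\begin{equation}\label{eq:J}
J(x)-J(x^*)=\sum_v\lambda_v(p^*)x_v+\frac12\sum_{e=vv'}\ell_e\Big(\frac{x_{v'}-x_v}{\ell_e}-p_h^*\Big)^2.
\end{equation}
Moreover the slopes at $v$ belong to
\[\Omega_v:=\{p\in\R_+^{H_v}:\lambda_v(p)\geq0\}\cup\{p\in\R^{H_v}:\lambda_v(p)=0\}.\]
They are bounded independently of $\ell$. Indeed, the slopes of the edges leaving a sublevel set $B$ of $x^*$ are positive and add up to $\sum_{v\in B}(\sigma_v-\lambda_v(p^*))\leq\sum_v|\sigma_v|$.

\begin{theorem}\label{thm:positive}
Let $\gamma\in(0,2]$. The function equal to $\cL_v/T_v$ on $\{\min_hp_h>0,\ \lambda_v>0\}$ and to $F_v$ on $\{\lambda_v=0\}$ extends to a continuous function $U_v:\Omega_v\to(0,\infty)$, and
\begin{equation}\label{eq:main}
\cL(\Sigma_q)\underset{q\to0}{\sim}T(\ell)\prod_{v\in V}U_v(p^*).
\end{equation}
The equivalence is uniform over all weights satisfying \eqref{eq:seiberg} and over compact smooth families of components.
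\end{theorem}

Thus the components with $\lambda_v>0$ carry a Liouville theory and the others carry a free field. The momentum at a node is $Q-p_h^*$, and a vanishing slope on a Liouville component produces a derivative of the vertex operator at $Q$.

The momenta may depend on the relative speeds of pinching. For example, take a torus made of two once-marked pieces joined by two necks, with $\alpha_1>-\alpha_2>0$. The constant in \eqref{eq:main} then involves
\[C_\gamma\Big(Q+\frac{\alpha_2\ell_2}{\ell_1+\ell_2},\ \alpha_1,\ Q+\frac{\alpha_2\ell_1}{\ell_1+\ell_2}\Big).\]

Now assume \eqref{eq:extended} with $\sigma=-\kappa<0$. In this regime the missing charge $\kappa$ gathers around one point $y$ of the graph. Define
\[w(y):=\E\left[e^{\sum_v\sigma_v\varphi(v)+\kappa\varphi(y)}\right],\qquad y\in\cG_\ell,\]
whose logarithm is piecewise quadratic. Under the law tilted by this exponential, the mean of $\varphi$ is affine off $V\cup\{y\}$. Let $-p^y_h$ be its derivative at the origin of the flag $h$. In other words, $p^y$ is the electric current with sources $-Q\chi_v$ at the vertices and $\kappa$ at $y$, and with outflow $Q-\alpha_i$ at the end of leg $i$. So $\lambda_v(p^y)=0$ for $y\neq v$ and $\lambda_v(p^v)=-\kappa$. These currents are bounded, by the same argument as above.

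\begin{theorem}\label{thm:negative}
Let $\gamma\in(0,2]$ and fix weights satisfying \eqref{eq:extended} with $\sigma=-\kappa<0$. There is $\varrho=\varrho(\gamma,\kappa)\in(0,\infty)$ such that
\begin{equation}\label{eq:D}
D_v(p):=\begin{cases}\displaystyle\cA_v(p)\Big/\sum_{h\in H_v}\frac{F_v(p-\kappa\ind_h)}{\kappa(p_h-\kappa/2)}&\text{if }\min_{h\in H_v}p_h>\kappa/2,\\ \varrho&\text{otherwise}\end{cases}
\end{equation}
is continuous and positive on $\{\lambda_v=-\kappa\}$, and
\begin{equation}\label{eq:main2}
\cA(\Sigma_q)\underset{q\to0}\sim\sum_{v\in V}D_v(p^v)\int_{\cG_v}w(y)\prod_{u\in V}F_u(p^y)\,dy,
\end{equation}
uniformly over compact smooth families of components. Away from the poles of the Gamma function,
\begin{equation}\label{eq:rho}
\gamma^{-1}\mu^{\kappa/\gamma}\Gamma(-\kappa/\gamma)\,\varrho=\tfrac\kappa2R(Q-\tfrac\kappa2).
\end{equation}
\end{theorem}

The remaining case $\sigma=0$ is Gaussian; see Remark \ref{rem:zero}. The setting of \cite{Bav} is the graph with one vertex, one loop and one leg.

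\begin{corollary}\label{cor:torus}
Let $\gamma\in(0,2]$. As $t=\pi\Im\tau\to\infty$, uniformly in $\Re\tau$,
\[\langle V_\alpha(0)\rangle_\tau\sim|\eta(\tau)|^{-2}\times\begin{cases}\frac{\sqrt\pi}4\,t^{-3/2}\,\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)&\text{if }0<\alpha<Q,\\[3pt]2\pi R(Q+\frac\alpha2)\,e^{\alpha^2t/4}&\text{if }-\frac4\gamma<\alpha<0,\ \frac\alpha\gamma\notin\mathbb Z.\end{cases}\]
\end{corollary}

\begin{remark}
The constant $\sqrt\pi/4$ is exactly the one predicted by \eqref{eq:bootstrap}. The value $3/(4\sqrt\pi)$ in the version of \cite{Bav} that we consulted comes from its Lemma 3.2. The probability estimated there is that of a Brownian bridge of duration $2$ staying below $x$, so it equals $1-e^{-x^2}\sim x^2$ rather than $3x^2/\pi$. For the four-point sphere, \eqref{eq:main} recovers the three regimes of \cite{BW}.
\end{remark}

\begin{corollary}\label{cor:rays}
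Fix weights satisfying \eqref{eq:seiberg}.
\begin{enumerate}
\item Let $\ell=tl$ with $l\in(0,\infty)^E$ fixed, so that $p^*$ does not depend on $t$. Let $S=\{v:\lambda_v(p^*)>0\}$, and let $n_Q$ be the number of half-edges at vertices of $S$ with $p_h^*=0$. For some $C\in(0,\infty)$,
\[\cL(\Sigma_q)\underset{t\to\infty}\sim C\,t^{-(|S|-1+n_Q)/2}\exp\Big(\frac t2\sum_el_e(p_h^*)^2\Big).\]
\item Let $q\to0$ in such a way that $\lambda_v(p^*)\to\lambda_v$ for all $v$. Under the normalised path integral, the quantum areas of the parts of $\Sigma_q$ lying over the $\cG_v$ converge in law to independent Gamma variables with shapes $\lambda_v/\gamma$ and rate $\mu$. Shape $0$ means the constant $0$.
\end{enumerate}
\end{corollary}

All these statements concern the leading order, and we give no rate of convergence. The proofs use neither the spectral theory of LCFT nor its integrability.

\subsection{Steps of the proof}
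We write the correlation function as that of the field $\varphi$ on $\cG_\ell$ in an independent random environment, and we compute its limit along sequences of two kinds:
\begin{enumerate}
\item[(a)] surfaces $\Sigma_q$ with $q\to0$;
\item[(b)] a single component $\Sigma_v$, whose graph is the star with one vertex, no edge, and a leg of weight $Q-p_h$ for each $h\in H_v$.
\end{enumerate}
In both cases the weights may vary along the sequence. In case (b) we have $T=T_v(p)$ and $p^*=p$ if $\sigma>0$, and $p^v=p$ if $\sigma<0$. Treating the two kinds together is what identifies the constants. The components are kept fixed until Section \ref{subsec:vary}.

\begin{proposition}\label{prop:positive}
There are functions $U_v:\Omega_v\to(0,\infty)$, equal to $F_v$ on $\{\lambda_v=0\}$, with the following property. Along any sequence of kind (a) or (b) satisfying \eqref{eq:seiberg} and such that $p^*\to p$, we have $\cL/T\to\prod_vU_v(p)$. This remains true if $\mu$ takes a different value $\mu_v>0$ over each $\cG_v$, with $U_v$ computed for $\mu_v$.
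\end{proposition}

\begin{proposition}\label{prop:negative}
Fix $\kappa\in(0,4/\gamma)$. There is $\varrho\in(0,\infty)$ such that \eqref{eq:D} is finite and positive and the following holds. Along any sequence of kind (a) or (b) satisfying \eqref{eq:extended} with $\sigma=-\kappa$, and such that $p^v\to\bar p^v$ for all $v$,
\[\cA\sim\sum_vD_v(\bar p^v)\int_{\cG_v}w(y)\prod_uF_u(p^y)\,dy.\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
By Proposition \ref{prop:positive} in case (b), $\cL_v/T_v\to U_v(p)$ along every sequence of the set $\{\min p_h>0,\lambda_v>0\}$ which tends to $p$. So $U_v=\cL_v/T_v$ on this set, and a diagonal argument shows that $U_v$ is continuous on its closure. As $F_v$ is continuous, $U_v$ is continuous on $\Omega_v$.

The region \eqref{eq:seiberg} is bounded, hence so are the slopes. Any sequence of kind (a) therefore has a subsequence along which $p^*$ converges, and \eqref{eq:main} holds along that subsequence. This gives the uniformity in the weights. For varying components, see Section \ref{subsec:vary}.
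\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
On the star, at distance $s$ along the leg $h$, we have $w=e^{-\kappa(p_h-\kappa/2)s}$ and $p^y=p-\kappa\ind_h$. So $\int wF_v(p^y)dy$ is the denominator in \eqref{eq:D}, and Proposition \ref{prop:negative} in case (b) gives the continuity of $D_v$. Case (a) then gives \eqref{eq:main2} by extracting subsequences. Formula \eqref{eq:rho} is derived in Appendix \ref{app:dozz}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:torus}]
Use the component described in Appendix \ref{app:dozz}. Then $\ell=2t-2$, $\sigma_v=\alpha$ and $\cL(\Sigma_q)=a(\alpha)\cL(\mathbb T_\tau)$, where $a(\alpha)$ is the Weyl factor appearing in \eqref{eq:sphere}.

If $\alpha>0$, both half-edges have slope $p^*_h=0$. With $B=\int_0^\infty x^2e^{-\alpha x}(1-e^{-2(Q-\alpha)x})dx$, we have $T(\ell)\sim2B/\ell$, and $T_v\sim4pp'B$ as the two slopes $p,p'$ tend to $0$. By \eqref{eq:sphere} and the continuity of $U_v$, the limit
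\[\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)=\lim_{p,p'\downarrow0}\frac{C_\gamma(Q-p,\alpha,Q-p')}{pp'}\]
exists and equals $8BU_v(p^*)/a(\alpha)$. For $\gamma=2$ this is the meaning of the derivative. Hence $\cL(\mathbb T_\tau)\sim\partial^2_{\alpha_1\alpha_3}C_\gamma(Q,\alpha,Q)/(8t)$.

If $\alpha=-\kappa<0$, then $p^v$ vanishes on the loop, so $D_v(p^v)=\varrho$. On the loop $w=\exp(\kappa^2s(\ell-s)/2\ell)$, and the leg contributes $O(1)$. The integral in \eqref{eq:main2} concentrates where $s/\ell\to\frac12$. There both slopes tend to $-\kappa/2$, so $F_v\to a(\alpha)e^{\kappa^2/4}$. Therefore
\[\cA(\mathbb T_\tau)\sim\varrho\,e^{\kappa^2/4}e^{\kappa^2\ell/8}\frac{\sqrt{2\pi\ell}}\kappa\sim\frac{2\varrho}\kappa\sqrt{\pi t}\,e^{\kappa^2t/4}.\]
Both claims now follow from \eqref{eq:torusnorm} and \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rays}]
(1) In \eqref{eq:T}, put $x_v=\xi_v$ for $v\in S$ and $x_v=x_v^*+\sqrt t\,\xi_v$ otherwise. The Jacobian divided by $Z_\cG$ is a constant times $t^{(1-|S|)/2}$. By \eqref{eq:J}, $J-J(x^*)$ converges pointwise. It is at least $c|\xi|-C$, because $S\ne\emptyset$ and $\cG$ is connected. Multiply the factor of $f$ attached to an edge by $\sqrt t$ for each of its halves counted in $n_Q$. Then every factor of $f$ is polynomially bounded in $\xi$ and has an almost everywhere positive limit. We conclude by dominated convergence.

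(2) The Laplace transform of the areas at $(\theta_v)$ is the ratio of the values of $\cL$ for $\mu_v=\mu+\theta_v$ and for $\mu_v=\mu$. Since $U_v(p)$ is proportional to $\mu_v^{-\lambda_v(p)/\gamma}$, Proposition \ref{prop:positive} shows that this ratio tends to $\prod_v(1+\theta_v/\mu)^{-\lambda_v/\gamma}$.
\end{proof}

Section \ref{sec:background} carries out the reduction to the graph, and Section \ref{sec:proofs} proves the two propositions.

\section{Background}\label{sec:background}
Everything in this section applies to sequences of both kinds. Constants $c,C$ do not depend on $q$, nor on the weights in a bounded set. Estimates hold for $q$ small enough, with a threshold that may depend on the exponents involved.

We divide each edge and leg into closed intervals with lengths in $[1,2]$, called \emph{cells}. A cell $I$ has midpoint $y_I$, at distance $d_I\geq\frac12$ from $V$, and $o_I$ denotes the oscillation of $\varphi$ on $I$.

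\subsection{Gaussian Free Field}
The GFF on $\Sigma_q$ is the Gaussian field, modulo constants, with Cameron--Martin norm $\|u\|^2=\frac1{2\pi}\int|\nabla u|^2$. We adapt the radial/angular decomposition of \cite{DMS,KRV2} to $\Sigma_q$.

Identify the punctured disc of each leg with $[0,\infty)\times\Sone$ by $z=e^{-s-i\theta}$. Let $\pi$ be the map from the punctured surface to $\cG_\ell$ which collapses each core to its vertex and each circle $\{s\}\times\Sone$ to a point. Choose one boundary circle of each core. A function $u$ of finite energy can be written uniquely as $u=Y+\varphi\circ\pi$, where the circle means of $Y$ vanish on the chosen circles, are affine along the necks and are constant along the legs.

Let $m(y)$ be the mean of $Y$ on the circle over $y$, and $m_h$ its mean on the boundary circle of the core corresponding to $h$. Let $k_v:=\frac Q{4\pi}\int KYd\mathrm v_g$, integrated over the interior of the core of $v$. Put
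\[P_h:=\frac{\varphi(v)-\varphi(v')}{\ell_e}\ \text{ if $h$ is the half of $e=vv'$ at $v$},\qquad P_i:=Q-\alpha_i\ \text{ for legs}.\]
Finally, let $\cE(Y)$ be the energy of $Y$ on the cores plus the energy of its angular part $Y-m\circ\pi$ on the cylinders. Radial and angular parts are orthogonal, so
\begin{equation}\label{eq:energy}
\|u\|^2=\cE(Y)+\int_{\cG_\ell}(\varphi')^2+2\Lambda,\qquad\Lambda:=\sum_{e=\{h,\bar h\}}\Big(P_hm_h+P_{\bar h}m_{\bar h}+\frac{(m_h-m_{\bar h})^2}{2\ell_e}\Big).
\end{equation}
From now on $Y$ is the Gaussian field with Cameron--Martin form $\cE$, independent of the GFF $\varphi$ on $\cG_\ell$. Until Section \ref{subsec:derivation}, $\varphi$ has no drift on the legs.

\begin{lemma}\label{lem:density}
The centred Gaussian variables $m_h,k_v$ have bounded variances. Let $n_q:=1/\E[e^{-\Lambda}]$. Under the law weighted by $n_qe^{-\Lambda}$, the field $Y+\varphi\circ\pi$ is a GFF on $\Sigma_q$. For every $r\in\R$ we have $\E[e^{r\Lambda}]\to1$; in particular $n_q\to1$.
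\end{lemma}
\begin{proof}
The Poincar\'e and trace inequalities on the cores give $m_h^2+k_v^2\leq C\cE(Y)$ on the Cameron--Martin space, which is the first claim. By \eqref{eq:energy}, the two Gaussian laws have positive definite quadratic forms which differ by the continuous finite rank form $2\Lambda$. This gives the second claim. Since $\Var(\varphi(v)-\varphi(v'))\leq\ell_e$, $\Lambda$ is a quadratic form in boundedly many standard Gaussian variables with coefficients $O((\min_e\ell_e)^{-1/2})$. This gives the last claim.
\end{proof}

\begin{lemma}\label{lem:decouple}
Fix $L>0$, and let $y\in\cG_\ell$ be such that $d(y,V)\to\infty$. For each $v$, consider $Y$ on the core of $v$ together with its angular part up to distance $L$ from that core. Consider also its angular part over $[y-L,y+L]$. These $|V|+1$ fields converge jointly in total variation to independent fields. The limits are distributed as for the components $\Sigma_v$, and as the angular part of the GFF on $\R\times\Sone$, respectively.
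\end{lemma}
\begin{proof}
Take a sub-cylinder of length $L'$ of a neck or a leg. We compare the law of the core fields and angular parts outside it with the law obtained when it is replaced by two half-infinite cylinders.

Let $(a_n),(b_n)$, $n\ne0$, be the Fourier coefficients of the field on its two boundary circles. By the Markov property, the two laws agree conditionally on these. The quadratic forms of $(a,b)$ under the two laws are
\[A+\sum_{n\neq0}|n|\Big(\coth(|n|L')(|a_n|^2+|b_n|^2)-\frac{2\Re(a_n\bar b_n)}{\sinh(|n|L')}\Big)\quad\text{and}\quad A+\sum_{n\ne0}|n|(|a_n|^2+|b_n|^2),\]
where $A\geq0$ is the minimal energy outside the sub-cylinder. Their difference is bounded in absolute value by $C\sum|n|e^{-|n|L'}(|a_n|^2+|b_n|^2)$. It therefore has trace norm $O(e^{-L'})$ relative to the second form, and the total variation distance is $O(e^{-L'})$.

Apply this successively to boundedly many sub-cylinders, with lengths tending to infinity, which cut every neck and separate the $|V|+1$ regions.
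\end{proof}

\subsection{Gaussian Multiplicative Chaos}
In a chart where $g=e^\omega|dz|^2$, let $X_\varepsilon$ be the circle average of the GFF and set
\[M(d^2z):=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma(X_\varepsilon(z)+Q\omega(z)/2)}d^2z,\]
with an extra factor $\sqrt{\log(1/\varepsilon)}$ if $\gamma=2$. We use the following facts; see \cite{DS,RV} for $\gamma<2$ and \cite{DRSV,Po} for $\gamma=2$.
\begin{itemize}
\item The limit exists in probability, has no atoms and does not depend on the chart. Adding a continuous function $u$ to the field multiplies $M$ by $e^{\gamma u}$.
\item For the Dirichlet GFF in a disc, the mass of a smaller concentric disc has finite moments of all orders $r\in(-\infty,4/\gamma^2)$.
\end{itemize}

Let $N$ be the image under $\pi$ of the chaos measure of $Y$, computed with the metric $ds^2+d\theta^2$ on the legs. It is a measure on $\cG_\ell$, with atoms at the vertices. We call $(N,(m_h),(k_v))$ the \emph{environment}. It is independent of $\varphi$.

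By Lemmas \ref{lem:density} and \ref{lem:decouple}, the environments seen from the vertices converge in law, for the vague topology on measures, to independent copies of the environments of the components. Jointly with this, if $d(y,V)\to\infty$, the measure $e^{-\gamma m(y)}N$ seen from $y$ converges to an independent measure $N^{\mathrm{cyl}}$ on $\R$. This limit is the projected chaos of the angular field on $\R\times\Sone$.

\begin{lemma}\label{lem:moments}
For every $r<4/\gamma^2$ and every cell $I$, $\E[N(I)^r]\leq C_r$.
\end{lemma}
\begin{proof}
Let $X=Y+\varphi\circ\pi$, and let $\bar X$ be its mean on the circle over $y_I$. Put $M_I:=e^{-\gamma\bar X}M(\pi^{-1}I)$, again with the cylindrical metric on the legs. Then $|\log(N(I)/M_I)|\leq\gamma(o_I+\max_h|m_h|)$, which has bounded exponential moments of all orders. The range of $r$ is open. So by H\"older's inequality and Lemma \ref{lem:density}, it suffices to bound the moments of $M_I$ when $X$ is a GFF on $\Sigma_q$.

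Cover $\pi^{-1}I$ by boundedly many coordinate discs $B$ of fixed small size, one of them contained in $\pi^{-1}I$. On $2B$, the field $X$ is the sum of a Dirichlet GFF and a harmonic function $\mathfrak h$. The Poincar\'e and trace inequalities on a connected neighbourhood of $\pi^{-1}I$ give $\Var(\mathfrak h(z)-\bar X)\leq C$ for $z\in\frac32B$. By the mean value property and Jensen's inequality, $\sup_B|\mathfrak h-\bar X|$ has bounded exponential moments of all orders. We conclude with H\"older's inequality and the second fact above.
\end{proof}

\subsection{Derivation of the correlation function}\label{subsec:derivation}
The vertex operators in \eqref{eq:def} are regularised as $\varepsilon^{\alpha^2/2}e^{\alpha X_\varepsilon(z)+\alpha^2\omega(z)/4}$. As in \cite{DKRV1,KRV2}, the limit $\varepsilon\to0$ is taken after Girsanov's theorem has turned them into a shift of the field. The additive normalisation of $X$ is irrelevant. For a Lipschitz, piecewise smooth function $\omega$, the shift $X\mapsto X-Q\omega/2$ gives the Weyl anomaly \cite{GRV}: replacing $g$ by $e^\omega g$ multiplies $\cA$ by
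\begin{equation}\label{eq:weyl}
\exp\Big(\frac{Q^2}{16\pi}\int(|\nabla\omega|^2+2K\omega)\,d\mathrm v_g-\sum_i\frac{\alpha_i}2\big(Q-\frac{\alpha_i}2\big)\omega(z_i)\Big).
\end{equation}

On $\Sigma_q$, the measure $Kd\mathrm v_g/4\pi$ has mass $\chi_v$ in the interior of the core of $v$, by Gauss--Bonnet. The rest of it is the uniform probability measure on the boundary circle of each leg. With $\varepsilon=e^{-s}$, the $i$-th vertex operator is $e^{\alpha_i(m_i+\varphi(v(i)))}e^{\alpha_iB_s-\alpha_i^2s/2}$, where $B$ is the increment of $\varphi$ along leg $i$. The second factor gives $B$ the drift $\alpha_i$. Writing the flat metric of the disc as $e^{-2s}(ds^2+d\theta^2)$ adds the drift $-Q$ in the chaos measure.

From now on $\varphi$ has these drifts, as in Section \ref{subsec:result}. Lemma \ref{lem:density} yields the exact formula
\begin{equation}\label{eq:reduction}
\cA=\E\Big[e^{\sum_v\sigma_v\varphi(v)}\,W\,\Big(\int_{\cG_\ell}e^{\gamma\varphi}dN\Big)^{-\sigma/\gamma}\Big],
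\end{equation}
where, with $h$ running over all flags,
\begin{equation}\label{eq:W}
W:=n_q\exp\Big(-\sum_vk_v-\sum_hP_hm_h-\sum_{e=\{h,\bar h\}}\frac{(m_h-m_{\bar h})^2}{2\ell_e}\Big).
\end{equation}
Again by Lemma \ref{lem:density},
\begin{equation}\label{eq:Wbound}
\E[W^r\mid\varphi]\leq C_r\exp\Big(C_r\sum_hP_h^2\Big),\qquad r>0.
\end{equation}
For a component, $W$ reduces to $W_v(p):=\exp(-k_v-\sum_{h\in H_v}p_hm_h)$. In particular $F_v(p)=\E[W_v(p)]$ when $\lambda_v(p)=0$.

\begin{remark}\label{rem:zero}
If $\sigma=0$, tilt by $e^{\sum\sigma_v\varphi(v)}$ in \eqref{eq:reduction}. The mean $p$ of $P$ becomes the electric current with $\lambda_v(p)=0$ for all $v$, and $\Var P_h\to0$. Lemma \ref{lem:decouple} and \eqref{eq:Wbound} then give $\cA(\Sigma_q)\sim\exp(\frac12\sum_e\ell_ep_h^2)\prod_vF_v(p)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:positive}}
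Write $\lambda_v:=\lambda_v(p)$ for the limiting values, and $S:=\{v:\lambda_v>0\}$. Then $\sigma\to\sum_{v\in S}\lambda_v$, and $S$ may be empty. We absorb $\mu$, or the $\mu_v$, into $N$.

Normalise the integrand of \eqref{eq:T} to a probability measure $\bP$, and put $x:=-(\varphi+c)$. The vector $(x_v)$ has density proportional to $e^{-J}f$ on $\R_+^V$. Given this vector, $x$ consists of independent Brownian bridges on the edges and Brownian motions with drift $Q-\alpha_i$ on the legs, all conditioned to stay positive. The environment remains independent of $x$.

Conditioning the radial part to avoid a wall is the method of \cite{DKRV2,Bav,BW}. The new difficulty is that the lengths $\ell_e$ are not comparable, and we deal with it by log-concavity.

\subsubsection{The values at the vertices}
Put $\psi(p,a):=(1-e^{-2pa})/2p$, with $\psi(0,a):=a$.

\begin{lemma}\label{lem:vertices}
Under $\bP$, the following hold.
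\begin{enumerate}
\item $\bE[e^{(J(x)-J(x^*))/4}]\leq C$. In particular $P_h\to p_h$ in probability, the $P_h$ have bounded exponential moments, and $W$ is bounded in $L^2$.
\item If $v\notin S$, then $x_v\to\infty$ in probability.
\item The $x_v$, $v\in S$, converge in law to independent variables with densities proportional to $e^{-\lambda_va}\prod_{h\in H_v}\psi(p_h,a)$ on $\R_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\nu$ be the probability measure proportional to $e^{-J}$ on $\R_+^V$, and let $a_v$ be the median of $x_v$ under $\nu$. By Pr\'ekopa's theorem, $b\mapsto\nu(x_v\geq ba_v)$ is log-concave on $\R_+$. It equals $1$ at $0$ and $\frac12$ at $1$. So it is at least $2^{-b}$ for $b\leq1$ and at most $2^{-b}$ for $b\geq1$.

The function $f$ is non-decreasing in each coordinate, and $f(bx)\leq b^Hf(x)$ for $b\geq1$, where $H$ is the number of flags. Hence $f(x)\leq f(a)\max(1,\max_vx_v/a_v)^H$ everywhere, and $f(x)\geq(2|V|)^{-H}f(a)$ with $\nu$-probability at least $\frac12$. It follows that $\nu(f^2)\leq C\nu(f)^2$. By Cauchy--Schwarz,
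\begin{equation}\label{eq:compare}
\bE[G]\leq C\,\nu(G^2)^{1/2}\quad\text{for every function $G\geq0$ of $(x_v)$,}
\end{equation}
where $C$ depends only on $\cG$.

(1) Let $\tilde J=J-J(x^*)$. By convexity $\tilde J(\frac{x+x^*}2)\leq\frac12\tilde J(x)$, so a change of variables gives $\int e^{-\tilde J/2}\leq2^{|V|}\int e^{-\tilde J}$ over $\R_+^V$. Thus $\nu(e^{\tilde J/2})\leq2^{|V|}$, and \eqref{eq:compare} applies. The consequences follow from \eqref{eq:J} and \eqref{eq:Wbound}, since $\min_e\ell_e\to\infty$.

(2) By the same bound, $\partial_vJ(x)=\lambda_v(P)\to0$ in $\nu$-probability. Also $\partial_v^2J\to0$. Fix $b,\delta>0$ and an integer $n$, and let $B=\{x_v<b,\ |\partial_vJ|\leq\delta\}$. The translates of $B$ by $0,b,\dots,(n-1)b$ in the direction $v$ are disjoint, and each has mass at least $e^{-nb\delta-o(1)}\nu(B)$. So $\limsup\nu(x_v<b)\leq e^{nb\delta}/n$. Let $\delta\to0$, then $n\to\infty$, and use \eqref{eq:compare}.

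(3) For $v\in S$, the variable $x_v$ is tight by (1), and $x_v^*=0$ eventually. So $p_h=0$ on edges with both ends in $S$. If $h$ leads from $v\in S$ to $v'\notin S$, then $x_{v'}/\ell_e=P_h+x_v/\ell_e\to p_h$ in probability.

Condition on the values outside $S$. Up to normalisation, the density of $(x_v)_{v\in S}$ is $e^{-\sum_S\sigma_vx_v}$ times one factor for each leg or edge meeting $S$:
\[\psi(Q-\alpha_i,x_v),\qquad e^{(2x_vx_{v'}-x_v^2)/2\ell_e}\,\psi(x_{v'}/\ell_e,x_v),\qquad e^{-(x_v-x_{v'})^2/2\ell_e}\,x_{v'}\psi(x_{v'}/\ell_e,x_v).\]
These correspond to a leg, an edge leaving $S$, and an edge inside $S$. The product converges to the claimed density. It is dominated by $\prod_Sx_v^{|H_v|}e^{-\lambda_vx_v/2}$, on an event of probability tending to $1$ for the conditioning variables.
\end{proof}

\subsubsection{The necks}
\begin{lemma}\label{lem:cells}
For all $b\geq0$, $r>0$ and all cells $I$,
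\[\bE[e^{bo_I}]\leq C,\qquad\bE[e^{bo_I-rx(y_I)}]\leq Cd_I^{-5/4}.\]
\end{lemma}
\begin{proof}
Given the vertex values, $x$ is a three-dimensional Bessel bridge on $e=vv'$. So it is the norm of a Brownian bridge $\beta$ in $\R^3$ whose endpoints have norms $x_v,x_{v'}$ and form a random angle $\theta$. The density of $\cos\theta$ on $[-1,1]$ is proportional to $e^{x_vx_{v'}\cos\theta/\ell_e}$. The mean velocity of $\beta$ has squared norm $P_h^2+2\xi/\ell_e$, where $\xi=x_vx_{v'}(1-\cos\theta)/\ell_e$ is a standard exponential variable conditioned to lie below a threshold. On leg $i$, $x$ is the norm of a Brownian motion $\beta$ in $\R^3$ with a drift of norm $Q-\alpha_i$ and random direction \cite{RP}. With Lemma \ref{lem:vertices}(1), this gives the first bound.

Given its endpoints, or its starting point and drift, $\beta(y_I)$ is Gaussian with covariance at least $\frac12d_I\,\mathrm{Id}$. Its density is at most $Cd_I^{-3/2}$, so $\bE[e^{-rx(y_I)}]\leq C_rd_I^{-3/2}$ for all $r>0$. H\"older's inequality with exponents $6$ and $6/5$ gives the second bound.
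\end{proof}

Let $Z:=\int e^{-\gamma x}dN$. For $v\in S$, define a process on the star of $v$ as follows. Its value at $v$ has the law in Lemma \ref{lem:vertices}(3). From there it follows independent Brownian motions with drifts $p_h$ conditioned to stay positive, which are Bessel processes when $p_h=0$. Let $Z_v$ be the analogue of $Z$ for this process and the environment of $\Sigma_v$. For $v\notin S$, put $Z_v:=0$.

\begin{lemma}\label{lem:law}
Under $\bP$, $(W,Z)$ converges in law to $(\prod_vW_v(p),\sum_vZ_v)$. The pairs $(W_v(p),Z_v)$ are independent, and $Z_v<\infty$ almost surely.
\end{lemma}
\begin{proof}
By subadditivity of the square root and Lemmas \ref{lem:moments} and \ref{lem:cells},
\begin{equation}\label{eq:tail}
\bE\Big[\Big(\int_{d(\cdot,V)>L}e^{-\gamma x}dN\Big)^{1/2}\Big]\leq\sum_{d_I>L-1}\bE\big[e^{\gamma(o_I-x(y_I))/2}\big]\,\E[N(I)^{1/2}]\leq CL^{-1/4}.
\end{equation}
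It is therefore enough to consider $Z$ with a continuous cut-off at a fixed distance $L$ from $V$. Near $v\notin S$, $x$ tends to infinity uniformly in probability, by Lemmas \ref{lem:vertices}(2) and \ref{lem:cells}.

Let $\mathsf p_s(a,b)=(2\pi s)^{-1/2}e^{-(a-b)^2/2s}(1-e^{-2ab/s})$ be the transition density of Brownian motion killed at $0$. Take a half-edge $h$ from $v\in S$ to $v'\notin S$, with $x_v=a$ and $x_{v'}=b$. Write $a'$ for the value of $x$ at distance $L$ along $h$. With respect to killed Brownian motion, this initial segment has density
\[\frac{\mathsf p_{\ell_e-L}(a',b)}{\mathsf p_{\ell_e}(a,b)}\longrightarrow e^{p_h(a'-a)-p_h^2L/2}\,\frac{\psi(p_h,a')}{\psi(p_h,a)}\qquad\text{as }b/\ell_e\to p_h.\]
The limit is the density of the conditioned process with drift $p_h$. It is continuous in $p_h\geq0$, which also covers the legs. If both ends of the edge lie in $S$, the two end segments have joint density $\mathsf p_{\ell_e-2L}(a',b')/\mathsf p_{\ell_e}(a,b)\to a'b'/(ab)$. This is the density of two independent Bessel processes.

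By Scheff\'e's lemma and Lemma \ref{lem:vertices}(3), $x$ converges near $S$ to the independent processes described above. The environment is independent of $x$ and converges to a product, and $P\to p$. This proves the convergence. The finiteness of $Z_v$ follows from \eqref{eq:tail}.
\end{proof}

\subsubsection{Removing the wall}
Since $\sigma>0$, \eqref{eq:reduction} can be rewritten as
\[\cL=\int_\R\E\Big[e^{\sum_v\sigma_v(\varphi(v)+c)}\,W\exp\Big(-\int e^{\gamma(\varphi+c)}dN\Big)\Big]dc.\]
Restrict the integral to $\{\varphi+c<n\text{ on }\cG_\ell\}$ and shift $c$ by $n$. This gives
\[\cL/T=\lim_{n\to\infty}u_n,\qquad u_n:=e^{\sigma n}\,\bE\big[W\exp(-e^{\gamma n}Z)\big],\]
as well as
\[u_n-u_{n-1}=e^{\sigma n}\,\bE\big[W\exp(-e^{\gamma n}Z);\ \min x\leq1\big].\]
If $\min_Ix\leq1$, then $Z\geq e^{-\gamma(1+o_I)}N(I)$ and $e^{1+o_I-x(y_I)}\geq1$. So for every $r>0$,
\[\bE[Z^{-2r};\ \min x\leq1]\leq C\sum_I\bE\big[e^{(2r\gamma+1)o_I-x(y_I)}\big]\,\E[N(I)^{-2r}]\leq C\sum_Id_I^{-5/4}\leq C.\]
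Choose $r$ with $r\gamma\geq\sigma+1$ along the whole sequence. The bound $e^{-z}\leq C_rz^{-r}$ and Cauchy--Schwarz give
\begin{equation}\label{eq:cauchy}
0\leq u_n-u_{n-1}\leq Ce^{-n}.
\end{equation}

For fixed $n$, Lemma \ref{lem:law} and the $L^2$ bound on $W$ show that
\[u_n\to\prod_vU_{v,n}(p),\qquad U_{v,n}(p):=e^{\lambda_vn}\,\E\big[W_v(p)\exp(-e^{\gamma n}Z_v)\big]>0.\]
Each $U_{v,n}(p)$ depends only on the component $\Sigma_v$ and on the slopes at $v$. If $\lambda_v=0$, it equals $F_v(p)$. If $\lambda_v>0$, these slopes are also the limit of a sequence of kind (b). Applying \eqref{eq:cauchy} to that sequence shows that $U_{v,n}(p)$ increases to a finite limit. In both cases set $U_v(p):=\lim_nU_{v,n}(p)$. By \eqref{eq:cauchy} we may exchange the two limits, and $\cL/T\to\prod_vU_v(p)$.\qed

\subsection{Proof of Proposition \ref{prop:negative}}

\subsubsection{Rooting the field}
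We use a change of measure in the spirit of Dieker and Yakir's formula for Pickands' constants \cite{DY}. Let $\bP^y$ be the law tilted by $e^{\sum\sigma_v\varphi(v)+\kappa\varphi(y)}/w(y)$. In this subsection, $\bP$ is the law under which $y$ has density $w/\int w$ and $\varphi$ is then sampled from $\bP^y$. Note that $\int w<\infty$ by \eqref{eq:extended}. Put
\[\cI:=\int_{\cG_\ell}e^{\kappa\varphi(y')}dy',\qquad\Xi:=\frac1\cI\Big(\int e^{\gamma\varphi}dN\Big)^{\kappa/\gamma}.\]
The marginal law of $\varphi$ under $\bP$ has density $e^{\sum\sigma_v\varphi(v)}\cI/\int w$. So \eqref{eq:reduction} becomes
\begin{equation}\label{eq:rooted}
\cA=\bE[W\Xi]\int_{\cG_\ell}w.
\end{equation}

Let $y$ lie at distance $s$ from $v$ on the edge $e=vv'$, starting along the half-edge $h$. The formulae below also hold on legs, with $\ell_e=\infty$. The variable $\varphi(y)$ is the affine interpolation of $\varphi(v)$ and $\varphi(v')$ plus an independent Gaussian variable of variance $s(\ell_e-s)/\ell_e$. Girsanov's theorem therefore gives
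\begin{equation}\label{eq:py}
\bE^y[P]=\big(1-\tfrac s{\ell_e}\big)p^v+\tfrac s{\ell_e}p^{v'}=p^y+\kappa\big(1-\tfrac s{\ell_e}\big)\ind_h+\kappa\tfrac s{\ell_e}\ind_{\bar h}.
\end{equation}
Differentiating $\log w$ in $s$, and using $\Var(\varphi(v)-\varphi(v'))\leq\ell_e$, we get
\begin{equation}\label{eq:logw}
(\log w)'=-\kappa\big(p_h^y+\tfrac\kappa2\big),\qquad-\kappa^2/\ell_e\leq(\log w)''\leq0.
\end{equation}
In particular $\log w$ is uniformly Lipschitz, so $\sum_Iw(y_I)\leq C\int w$. Under $\bP^y$, the mean of $\varphi$ leaves $y$ in the two directions with slopes $-\frac\kappa2\pm\kappa^{-1}(\log w)'(y)$.

\subsubsection{Uniform integrability and localisation}
\begin{lemma}\label{lem:gauss}
Fix $n\geq2$ and $b\geq0$. For all points $y_1,\dots,y_n$ and cells $I_1,\dots,I_n$,
\[\E\Big[e^{\sum_v\sigma_v\varphi(v)}\prod_{j=1}^ne^{\kappa\varphi(y_j)/n+bo_{I_j}}\Big]\leq C\Big(\sum_jw(y_j)\Big)\exp\Big(-c\sum_{j<k}d(y_j,y_k)\Big).\]
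\end{lemma}
\begin{proof}
For $b=0$ the left side equals
\[\prod_jw(y_j)^{1/n}\,\exp\Big(-\frac{\kappa^2}{2n^2}\sum_{j<k}\Var(\varphi(y_j)-\varphi(y_k))\Big).\]
A ball of radius $d$ in $\cG_\ell$ has length at most $Cd$. Testing with the function $\min(d(y,\cdot),d(y,y'))$ therefore gives $\Var(\varphi(y)-\varphi(y'))\geq d(y,y')/C$. This settles the case $b=0$. Tilting by the integrand for $b=0$ gives $\varphi$ a mean with bounded slopes. So the $o_{I_j}$ have bounded exponential moments under the tilted law, and the general case follows.
\end{proof}

\begin{lemma}\label{lem:ui}
Under $\bP$, the following hold.
\begin{enumerate}
\item $W\Xi$ is bounded in $L^r$ for some $r>1$.
\item The integrals of $e^{\kappa(\varphi-\varphi(y))}dy'$ and of $e^{\gamma(\varphi-\varphi(y))}dN$ over $\{d(y,\cdot)>L\}$ tend to $0$ in probability as $L\to\infty$, uniformly along the sequence.
\end{enumerate}
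\end{lemma}
\begin{proof}
(1) Set $\Theta_{n,b}:=\big(\sum_Ie^{(\kappa\varphi(y_I)+bo_I)/n}\big)^n$. Expanding the power and summing Lemma \ref{lem:gauss} over the cells gives
\[\bE[\Theta_{n,b}/\cI]=\frac{\E[e^{\sum\sigma_v\varphi(v)}\Theta_{n,b}]}{\int w}\leq C\,\frac{\sum_Iw(y_I)}{\int w}\leq C.\]
We have $\cI\geq\sum_Ie^{\kappa\varphi(y_I)-\kappa o_I}$. H\"older's inequality with exponents $2n$ and $\frac{2n}{2n-1}$ then gives $\Theta_{n,b}^2\leq\cI\,\Theta_{2n-1,2b+\kappa}$. Hence $\Theta_{n,b}/\cI$ is bounded in $L^2(\bP)$.

Choose an integer $n\geq\max(2,\kappa/\gamma)$, and $r\in(1,2]$ with $r\kappa/\gamma<4/\gamma^2$. By subadditivity,
\[\Big(\int e^{\gamma\varphi}dN\Big)^{\kappa/\gamma}\leq\Big(\sum_Ie^{\kappa(\varphi(y_I)+o_I)/n}N(I)^{\kappa/(\gamma n)}\Big)^n.\]
Apply Minkowski's inequality in $L^{rn}$, conditionally on $\varphi$, together with Lemma \ref{lem:moments}. We get $\bE[\Xi^r\mid\varphi]\leq C(\Theta_{n,\kappa}/\cI)^r$, so $\Xi$ is bounded in $L^r$. Under $\bP^y$, the $P_h$ are Gaussian with bounded means and variances tending to $0$. By \eqref{eq:Wbound}, all moments of $W$ are bounded. The claim follows, with a slightly smaller $r$.

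(2) Apply Lemma \ref{lem:gauss} with $n=2$ to the points $y$ and $y_I$. For a small $c'>0$ this gives
\[\bE\Big[\sum_Ie^{c'd(y,y_I)}e^{\kappa(\max_I\varphi-\varphi(y))/2}\Big]\leq\frac C{\int w}\int\sum_I(w(y)+w(y_I))e^{-c'd(y,y_I)}dy\leq C.\]
So there is a tight random variable $G$ such that $\varphi(y')-\varphi(y)\leq G-c\,d(y,y')$ for all $y'$. This handles the first integral. The square root of the second is at most $Ce^{\gamma G/2}\sum e^{-c\gamma d(y,y_I)/2}N(I)^{1/2}$, summed over $d(y,y_I)>L-1$. We conclude with Lemma \ref{lem:moments}.
\end{proof}

Applied to a star, (1) and \eqref{eq:rooted} show that $\cA_v(p)\in(0,\infty)$ in the first case of \eqref{eq:D}.

\subsubsection{Characterisation of the limit}
Let $B$ be a two-sided Brownian motion independent of $N^{\mathrm{cyl}}$. Define
\[\varrho:=\E[\Xi^{\mathrm{cyl}}]>0,\qquad\Xi^{\mathrm{cyl}}:=\frac{\big(\int_\R e^{\gamma(B_s-\kappa|s|/2)}N^{\mathrm{cyl}}(ds)\big)^{\kappa/\gamma}}{\int_\R e^{\kappa(B_s-\kappa|s|/2)}ds}.\]
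The function $F(y):=\prod_uF_u(p^y)$ is bounded above and below. By \eqref{eq:rooted}, it is enough to show that for every $v$
\begin{equation}\label{eq:goal}
\bE[W\Xi;\ y\in\cG_v]-D_v(\bar p^v)\,\bE[F(y);\ y\in\cG_v]\to0.
\end{equation}
Passing to a subsequence, we may assume that $\bP(y\in\cG_v)$ converges. If the limit is $0$, then \eqref{eq:goal} follows from Lemma \ref{lem:ui}(1) and the finiteness of $\varrho$, which we check at the end. Otherwise we condition on $y\in\cG_v$, and Lemma \ref{lem:ui} remains valid.

Under $\bP^y$, the centred increments of $\varphi$ on a ball of fixed radius converge to those of independent Brownian motions on its branches. Indeed, they consist of Brownian bridges over long intervals and of slopes with vanishing variance.

\emph{Case 1: $\bar p_h^v>\kappa/2$ for all $h\in H_v$.} By \eqref{eq:py} and \eqref{eq:logw}, at distance $s$ along $h$ we have $w(y)/w(v)\to e^{-\kappa(\bar p^v_h-\kappa/2)s}$. By concavity, this ratio is at most $e^{-cs}$ on all of $\cG_v$. So $y$, and $\varphi-\varphi(v)$ near $v$, converge in law to the corresponding objects for the star of $v$ with slopes $\bar p^v$. Also $P\to\bar p^v$ in probability, on all flags of $\cG$.

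We mark quantities on this star by $\star$. By Lemma \ref{lem:ui}(2) and the convergence of the environment, $W\Xi$ converges in law to $W_v(\bar p^v)\Xi^\star\prod_{u\neq v}W_u(\bar p^v)$, where the factors belonging to distinct vertices are independent. Uniform integrability and \eqref{eq:rooted} for the star give
\[\bE[W\Xi\mid y\in\cG_v]\to\frac{\cA_v(\bar p^v)}{\int w^\star}\prod_{u\ne v}F_u(\bar p^v).\]
On the other hand, by \eqref{eq:py},
\[\bE[F(y)\mid y\in\cG_v]\to\frac1{\int w^\star}\sum_{h\in H_v}\frac{F_v(\bar p^v-\kappa\ind_h)}{\kappa(\bar p^v_h-\kappa/2)}\prod_{u\neq v}F_u(\bar p^v).\]
The ratio of the two limits is $D_v(\bar p^v)$, which proves \eqref{eq:goal}.

\emph{Case 2: $\bar p^v_h\leq\kappa/2$ for some $h\in H_v$.} At any bounded distance along this flag, $w\geq(1-o(1))w(v)$. So $w(v)/\int w\to0$. As $\log w$ is Lipschitz, $d(y,V)\to\infty$ in probability given $y\in\cG_v$.

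Next consider the set where $d(y,V)>L$ and $|(\log w)'(y)|\geq\delta$. Move each of its points by $L$ in the direction in which $w$ increases. This map is at most two-to-one, and by \eqref{eq:logw} it multiplies $w$ by at least $e^{\delta L-o(1)}$. So the set has probability at most $2e^{-\delta L+o(1)}$. Hence $(\log w)'(y)\to0$ in probability given $y\in\cG_v$. Seen from $y$, the process $\varphi-\varphi(y)$ therefore converges to $B_s-\kappa|s|/2$.

Along a further subsequence, $p^y$ converges in law to some random vector $\hat p$. By \eqref{eq:py},
\[\sum_h\bE^y[P_h]\,m_h=\sum_hp_h^ym_h+\kappa m(y).\]
With \eqref{eq:W}, Lemma \ref{lem:ui}(2) and the convergence of the environment, we obtain
\[\big(We^{\kappa m(y)},\ e^{-\kappa m(y)}\Xi\big)\longrightarrow\Big(\prod_uW_u(\hat p),\ \Xi^{\mathrm{cyl}}\Big)\quad\text{in law}.\]
Here $\hat p$, $\Xi^{\mathrm{cyl}}$ and the environments of the components are independent. By uniform integrability, $\bE[W\Xi\mid y\in\cG_v]\to\varrho\,\E[\prod_uF_u(\hat p)]$, and this limit is finite. This proves \eqref{eq:goal}.

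Finally, Case 2 occurs with $\bP(y\in\cG_v)=1$ for the sequence of kind (b) used in Appendix \ref{app:dozz}. Hence $\varrho<\infty$ for every $\kappa\in(0,4/\gamma)$.\qed

\subsection{Varying the components}\label{subsec:vary}
Let the components, with their discs and metrics, vary in a compact smooth family. The constants in Lemmas \ref{lem:density} and \ref{lem:moments} come from Poincar\'e and trace inequalities and from finite covers by coordinate discs, so they are uniform. The total variation bound in Lemma \ref{lem:decouple} does not involve the components at all.

Given a sequence, the environments of its components are tight by Lemmas \ref{lem:density} and \ref{lem:moments}. Pass to a subsequence along which they converge in law. The proofs above use only the uniform bounds and the convergence in law of the environment. So both propositions hold with $U_v$ and $D_v$ computed from the limiting environments, and with the same $\varrho$.

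Case (b) shows that the factors $U_v(p^*)$ and $D_v(p^v)$ of the varying components converge to these limiting values. On the boundary of the Seiberg region we use a diagonal argument, and on $\{\lambda_v=0\}$ we use the convergence of the Gaussian vector $(m_h,k_v)$. Case (a) then gives \eqref{eq:main} and \eqref{eq:main2} along the subsequence. This proves the uniformity in both theorems.\qed

\appendix
\section{The DOZZ formula}\label{app:dozz}
Let $B$ be the radial part of the GFF on $\R\times\Sone$, with $B_0=0$. Let $G$ be the covariance of this GFF, and $M^{\mathrm{ang}}$ the chaos of its angular part. For weights satisfying \eqref{eq:extended}, with $\sigma=\alpha-p-p'$, the three-point constant is
\begin{multline}\label{eq:C}
C_\gamma(Q-p,\alpha,Q-p')\\=2\gamma^{-1}\mu^{-\sigma/\gamma}\Gamma(\tfrac\sigma\gamma)\,\E\Big[\Big(\int e^{\gamma(B_s-ps_+-p's_-+\alpha G(0,\cdot))}dM^{\mathrm{ang}}\Big)^{-\sigma/\gamma}\Big].
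\end{multline}
The reflection coefficient is $R(\beta)=\lim\frac\alpha4C_\gamma(\beta',\alpha,\beta')$, where $\alpha\downarrow0$ and $\beta'=\beta-\frac\alpha2$. For $\gamma<2$, it is proved in \cite{KRV2} that \eqref{eq:C} is given by the DOZZ formula throughout \eqref{eq:extended}, and this yields
\[R(Q-p)=-\Big(\pi\mu\frac{\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\Big)^{2p/\gamma}\frac{\Gamma(-\gamma p/2)\,\Gamma(-2p/\gamma)}{\Gamma(\gamma p/2)\,\Gamma(2p/\gamma)}.\]
For $\gamma=2$ we take \eqref{eq:C} and the above limit as definitions. The existence of the limit is shown below.

The component used for the torus is the flat cylinder $[-1,1]\times\Sone$, capped by two flat unit discs and marked at the origin. We change its metric conformally near the marked point, so that it has the form required in Section \ref{subsec:result}. By \eqref{eq:weyl}, this multiplies $\cA$ by a positive continuous function $a(\alpha)$, which is the same for the sphere and for the torus.

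Before this change, the curvature and the insertions of weights $Q-p$, $Q-p'$ in the two caps contribute the factor $e^{-pB_1-p'B_{-1}}$, together with the drifts $-p,-p'$ beyond $|s|=1$. This is the computation of Section \ref{subsec:derivation}. Girsanov's theorem extends the drifts to $s=0$, and gives
\begin{equation}\label{eq:sphere}
\cL_v=\tfrac12a(\alpha)\,e^{(p^2+p'^2)/2}\,C_\gamma(Q-p,\alpha,Q-p'),\qquad F_v=a(\alpha)\,e^{(p^2+p'^2)/2},
\end{equation}
where the second formula is for $\alpha=p+p'$.

To prove \eqref{eq:rho}, take $p=p'=(\kappa+\alpha)/2$ and let $\alpha\downarrow0$. This is a sequence of kind (b) with $\sigma=-\kappa$, so $D_v\to\varrho$. The denominator in \eqref{eq:D} is equivalent to $4a(0)e^{\kappa^2/4}/(\kappa\alpha)$. Comparing with \eqref{eq:sphere}, we find
\[\frac\alpha4\,C_\gamma(Q-p,\alpha,Q-p)\longrightarrow\frac2\kappa\,\gamma^{-1}\mu^{\kappa/\gamma}\Gamma(-\kappa/\gamma)\,\varrho,\]
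which is \eqref{eq:rho}.

\end{document}
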